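# Classification and Reconstruction from Low-Dimensional Features with Many Side Information Signals: Exact Limits for Gaussian Mixtures and a Slepian–Wolf Theorem for Arbitrary Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decoder observes random linear features of a signal of interest and, separately, of correlated side information signals. For one side signal and a nearly low-rank Gaussian mixture, Renna et al. gave a necessary condition and a sufficient condition for reliable reconstruction that are one feature apart. They also found the decay rate of an upper bound on the misclassification probability.

We allow any number of side signals and first settle the Gaussian mixture case. We find the exact number of features needed for reconstruction. We also find the order of the true misclassification probability and of the true minimum mean-squared error, including logarithmic factors.

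We then remove the Gaussian hypothesis. For an arbitrary joint distribution we prove a necessary condition and a sufficient condition of Slepian–Wolf type that are still only one feature apart. We also identify the region of reliable feature counts, up to its boundary, in terms of the distribution alone.

## I. Introduction

A high-dimensional signal with low-dimensional structure can be classified or reconstructed from a few random linear features. Often the decoder also holds features of other signals that are correlated with the first, such as images of the same scene from other sensors. The question is how many features this *side information* saves.

Renna et al. [1] studied this question for one side signal, jointly distributed with the signal of interest as a nearly low-rank Gaussian mixture model (GMM). Let $m_1,m_2$ be the numbers of features of the two signals. In a given mixture component, let $r_1,r_2,r$ be the ranks of the two marginal covariances and of the joint covariance. They proved [1, Theorems 4 and 5] that the minimum mean-squared error (MMSE) vanishes in the low-rank limit if every component satisfies

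$$
m_1>r_1\qquad\text{or}\qquad \big(m_1>r-r_2\ \text{ and }\ m_1+m_2>r\big), \tag{1}
$$

and only if every component satisfies (1) with weak inequalities. For classification they found the decay exponent of the Bhattacharyya bound [1, Theorems 1 and 2].

These results leave one feature undecided and do not give the decay of the true misclassification probability. Several side signals and non-Gaussian models are listed as open directions in [1, Section VI]. This paper treats all four points.

### A. Related Work

The analysis in [1] extends results for GMMs without side information [2], [3]. Related studies of subspace classification [4], [5] also rest on the Bhattacharyya bound. Later work with side information considers designed kernels [6] and source separation [7], again for GMMs.

Conditions indexed by subsets of the signals go back to Slepian and Wolf [8]. For linear features they are known for jointly sparse ensembles [9] and, asymptotically in the block length, for memoryless discrete–continuous sources [10], [11].

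For a single signal, arbitrary distributions are well understood. Following [12], [13], Barański, Gutman and Śpiewak showed that reconstruction is possible above the Hausdorff dimension of the distribution [14] and impossible below it [15, Proposition 1.4]. Tasso [16] proved the sharper result that reconstruction is possible whenever typical projections of the distribution are singular, with a converse for distributions that have no flat part. These are the one-signal cases of our Theorem 4, of the sufficiency in Theorem 3, and of Corollary 3. They can be applied to the conditional law of the signal given the side features, but that law depends on the random side kernels, and they do not say how large it is. Projection theorems for Cartesian products of sets appear in [17].

Two classical tools are used below. The rank formula in Lemma 1 is an instance of Rado's transversal theorem [18], [19]. The averaging estimate (12) is the potential-theoretic method of Kaufman and Mattila [20, Chapter 9].

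### B. Contributions

All results hold for any number of side signals and for signals of finite length.

- We find the order of the true misclassification probability of a GMM (Theorem 1). Its exponent can be twice the Bhattacharyya exponent.
- We find the order of the true MMSE of a GMM (Theorem 2). This gives the exact reconstruction threshold and closes the gap in (1) (Corollary 1).
- We characterize reliable reconstruction to within one feature for *every* joint distribution (Theorem 3). For analytic generative models the conditions become rank conditions (Corollary 2). For signals without flat parts, a result of [16] makes them exact (Corollary 3).
- We describe the reliable region for every distribution, up to its boundary, without reference to the kernels (Theorem 4). An example shows that replacing ranks by dimensions in (1) gives the wrong answer.

### C. Organization

Section II sets up the model. Sections III and IV treat classification and reconstruction. Section V gives examples and Section VI concludes. The proofs are in the Appendices.

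### D. Notation

We write $[L]=\{1,\dots,L\}$. For $S\subseteq[L]$, we write $S^c$ for the complement, $x_S=\pi_Sx=(x_l)_{l\in S}$, and $m(S)=\sum_{l\in S}m_l$. The Euclidean norm is $|\cdot|$. The relation $f\asymp g$ means that $f/g$ stays between two positive constants as $\sigma\to0$. Constants $c,C>0$ never depend on $\sigma$, but may depend on the model and on a fixed kernel.

A measure on $\mathbb R^d$ is *singular* if it is carried by a Lebesgue-null set. Lebesgue measure on $\mathbb R^0$ is the unit point mass. The image of a measure $\nu$ under a map $\Phi$ is $\Phi_*\nu$.

## II. Model

Let $\bar x=(\bar x_1,\dots,\bar x_L)$ be a random vector with $\bar x_l\in\mathbb R^{n_l}$. Signal 1 is the signal of interest and the others are side information. The decoder observes

$$
y=\Phi x,\qquad x=\bar x+\sigma w,\qquad \Phi=\operatorname{diag}(\Phi_1,\dots,\Phi_L).
$$

Here $w\sim\mathcal N(0,I)$, each $\Phi_l\in\mathbb R^{m_l\times n_l}$ has independent standard Gaussian entries, and $\bar x,w,\Phi_1,\dots,\Phi_L$ are independent. The decoder knows $\Phi$ and the distribution. We put $m=(m_1,\dots,m_L)$ and $\Phi_S=\operatorname{diag}(\Phi_l)_{l\in S}$.

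Errors are computed for fixed $\Phi$. They depend only on the row spaces of the $\Phi_l$, which are uniformly distributed. In the GMM results we therefore take $m_l\le n_l$ and orthonormalize the rows.

### A. Signal and Side Information Models

In a GMM, a component $i\in[K]$ is drawn with probability $p_i>0$, and then $\bar x\sim\mathcal N(\mu_i,\Sigma_i)$. Component $i$ carries a class label $\kappa(i)$, and several components may share a label. The low-rank model of [1] is the case $L=2$, with components indexed by pairs of labels. Put

$$
V_i=\operatorname{Im}\Sigma_i,\qquad U_{ij}=V_i+V_j,\qquad W_{ij}=U_{ij}+\operatorname{span}(\mu_i-\mu_j).
$$

For any subspace $V$ of the joint signal space, define

$$
F_V(S)=\dim\pi_SV+m(S^c),\qquad \rho(V)=\min_{S\subseteq[L]}F_V(S),
$$

$$
a(V)=\min_{S\not\ni1}F_V(S)-m_1,\qquad t(V)=\min_{S\ni1}F_V(S)-a(V).
$$

The numbers $a(V)$ and $t(V)$ do not depend on $m_1$. Comparing $S$ with $S\cup\{1\}$ gives $0\le t(V)\le n_1$. By definition,

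$$
\rho(V)=a(V)+\min\{m_1,t(V)\}. \tag{2}
$$

**Lemma 1.** *Fix $V$. With probability 1, $\dim\Phi V=\rho(V)$, and $\pi_1$ vanishes on $V\cap\ker\Phi$ if and only if $m_1\ge t(V)$.*

*Proof:* See Appendix A.

Thus $a(V)$ is the rank of the side features on $V$, and $t(V)$ is the number of dimensions of signal 1 that they leave undetermined. For $L=2$ the rank formula is [1, Lemma 5], and

$$t(V_i)=\min\{r_1+m_2,r\}-\min\{m_2,r_2\}.$$

Condition (1) then reads $m_1>t(V_i)$, and its weak form reads $m_1\ge t(V_i)$.

The noiseless features of component $i$ fill the affine space $A_i=\Phi(\mu_i+V_i)$. We say that the pair $(i,j)$ *overlaps* if $\rho(W_{ij})=\rho(U_{ij})$. By Lemma 1, this is almost surely equivalent to $A_i\cap A_j\ne\emptyset$. Finally, put

$$
e_{ij}=\rho(U_{ij})-\min\{\rho(V_i),\rho(V_j)\},\qquad
\psi_{ij}(\sigma)=\begin{cases}\sigma^{e_{ij}},&\rho(V_i)=\rho(V_j),\\[2pt] \big(\sigma\sqrt{\log(1/\sigma)}\big)^{e_{ij}},&\rho(V_i)\ne\rho(V_j).\end{cases}
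$$

## III. Classification with Side Information

Let $P_{\rm err}(\sigma)$ be the error probability of the maximum a posteriori estimate of the label from $y$.

**Theorem 1.** *Consider a GMM with at least two labels, and let $\mathcal O$ be the set of overlapping pairs with $\kappa(i)\neq\kappa(j)$. The following holds with probability 1. If $\mathcal O\neq\emptyset$, then*

$$
P_{\rm err}(\sigma)\asymp\sum_{(i,j)\in\mathcal O}\psi_{ij}(\sigma).
$$

*If $\mathcal O=\emptyset$, then $\sigma^2\log P_{\rm err}(\sigma)\to-\Delta^2/8$, where $\Delta=\min_{\kappa(i)\ne\kappa(j)}\operatorname{dist}(A_i,A_j)>0$.*

*Proof:* See Appendix B.

In particular, $P_{\rm err}\to0$ if and only if no pair with different labels has $\rho(W_{ij})=\rho(V_i)=\rho(V_j)$.

The true diversity order, $\lim\log P_{\rm err}/\log\sigma^2$, equals $\min_{\mathcal O}e_{ij}/2$. The pairwise exponent of the Bhattacharyya bound in [1] is $d_{ij}=\frac12\rho(U_{ij})-\frac14\big(\rho(V_i)+\rho(V_j)\big)$, so

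$$
\tfrac12e_{ij}=d_{ij}+\tfrac14|\rho(V_i)-\rho(V_j)|.
$$

The pairwise bound therefore has the correct exponent exactly when the two projected ranks agree. When one projected space is strictly contained in the other, the true exponent is twice as large.

## IV. Reconstruction with Side Information

Let $\mathrm{MMSE}(\sigma)=\mathbb E\,|x_1-\mathbb E[x_1\mid y]|^2$. We treat GMMs first and then arbitrary distributions.

### A. GMM Sources

Confusing two components is costly only if they give different values of signal 1 for the same features. We say that $(i,j)$ *conflicts* if it overlaps and $t(W_{ij})>m_1$. The case $i=j$ is allowed, and then $\psi_{ii}=1$.

**Theorem 2.** *Consider a GMM and let $m_1<n_1$. With probability 1,*

$$
\mathrm{MMSE}(\sigma)\asymp\sigma^2+\sum_{(i,j)\text{ conflicting}}\psi_{ij}(\sigma).
$$

*In particular, the MMSE has one of the five orders*

$$1,\qquad\sigma\sqrt{\log(1/\sigma)},\qquad\sigma,\qquad\sigma^2\log(1/\sigma),\qquad\sigma^2 .$$

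*Proof:* See Appendix C.

If $m_1=n_1$ the MMSE is zero. The theorem yields the exact threshold.

**Corollary 1.** *Fix $m_2,\dots,m_L$ and let $t^*=\max_it(V_i)$. Put $m_1^*=t^*+1$ if some pair satisfies*

$$
t(V_i)=t(V_j)=t^*<t(W_{ij})\qquad\text{and}\qquad a(V_i)=a(V_j)=a(W_{ij}), \tag{3}
$$

*and put $m_1^*=t^*$ otherwise. With probability 1, $\mathrm{MMSE}(\sigma)\to0$ if and only if $m_1\ge m_1^*$.*

*Proof:* See Appendix C.

The second condition in (3) says that the side features of the two components fill the same affine space. The extra feature in (1) is needed only if this happens for two components that both attain $t^*$.

### B. Arbitrary Sources

Now let $\bar x$ have any Borel distribution, and let the $m_l$ be any nonnegative integers. Call $m$ *reliable* if, for almost every $\Phi$, the signal $\bar x_1$ is almost surely a Borel function of $\Phi\bar x$.

If $\mathbb E|\bar x_1|^2<\infty$, this is the same as $\mathrm{MMSE}(\sigma)\to0$ for almost every $\Phi$, because $\mathrm{MMSE}(\sigma)\to\mathrm{MMSE}(0)$. Indeed, revealing $w$ gives $\mathrm{MMSE}(\sigma)\ge\mathrm{MMSE}(0)$. Approximating $\mathbb E[\bar x_1\mid\Phi\bar x]$ in $L^2$ by bounded continuous functions of $\Phi\bar x$ gives the matching upper limit.

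For $S\ni1$, let $\nu_S^z$ be the conditional law of $\bar x_S$ given $\bar x_{S^c}=z$. We say that $m$ satisfies the *singularity condition* if

$$
(\Phi_S)_*\,\nu_S^{\bar x_{S^c}}\ \text{ is almost surely singular on }\mathbb R^{m(S)},\quad\text{for every }S\ni1. \tag{4}
$$

In words, once the signals outside $S$ are known, the features of the signals in $S$ are redundant. This plays the role of the Slepian–Wolf inequality $\sum_{l\in S}R_l>H(X_S\mid X_{S^c})$.

**Theorem 3.** *Let $\bar x$ have any distribution.*

1. *If $m$ satisfies (4), then $m$ is reliable.*
2. *If $m$ is reliable, then $(m_1+1,m_2,\dots,m_L)$ satisfies (4).*

*Proof:* See Appendix D.

The gap is one feature of the signal of interest, however many side signals there are. For smooth models, (4) becomes a rank condition.

**Corollary 2.** *Let the law of $\bar x$ be a countable mixture, with positive weights, of the laws of $G_i(z_i)$. Here $z_i$ has a density on a connected open subset of a Euclidean space, and $G_i$ is real analytic on that set. Let $t_i$ be the almost everywhere constant value of $t(\operatorname{Im}DG_i(z))$, and let $t^*=\max_it_i$. Then (4) holds if and only if $m_1>t^*$. Hence $m_1>t^*$ is sufficient for reliability and $m_1\ge t^*$ is necessary.*

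*Proof:* See Appendix E.

For $L=2$, affine $G_i$ and Gaussian $z_i$, this is [1, Theorems 4 and 5]. The corollary also covers analytic manifolds, and generative networks with analytic or piecewise linear activations.

Combining Theorem 3 with Tasso's converse shows that the last feature can be saved only through flatness.

**Corollary 3.** *Let $1\le m_1<n_1$. Suppose that $\bar x_1$ lies almost surely in a Borel set that meets every affine $m_1$-plane in a set of $m_1$-dimensional measure zero. For example, $|\bar x_1|=1$ suffices. Then $m$ is reliable if and only if (4) holds.*

*Proof:* See Appendix E. This is the only proof that relies on [16].

We now remove the kernels from the criterion. Each signal must be given its own resolution. For $k\in\mathbb N_0^S$, put $|k|_1=\sum_{l\in S}k_l$ and $m\cdot k=\sum_{l\in S}m_lk_l$, and define

$$
B_k(x_S)=\{u:\ |u_l-x_l|\le2^{-k_l}\text{ for all }l\in S\},\qquad h_S(k)=-\log_2\nu_S^{\bar x_{S^c}}\big(B_k(\bar x_S)\big).
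$$

The random variable $h_S(k)$ is the information in $\bar x_S$ at resolutions $k$, given the other signals. Define

$$
\gamma_S(m)=\limsup_{|k|_1\to\infty}\frac{m\cdot k-h_S(k)}{|k|_1},\qquad \gamma(m)=\min_{S\ni1}\gamma_S(m).
$$

These are functions of $\bar x$ alone.

**Theorem 4.** *Let $\bar x$ have any distribution.*

1. *If $\gamma(m)>0$ almost surely, then $m$ is reliable.*
2. *If $\gamma(m)<0$ with positive probability, then for almost every $\Phi$ no Borel function of $\Phi\bar x$ equals $\bar x_1$ almost surely.*

*Proof:* See Appendix F.

The definition of $\gamma$ makes sense for real $m$, and adding $\varepsilon$ to every $m_l$ adds $\varepsilon$ to $\gamma$. Consider the region

$$\Gamma=\{m\in\mathbb R^L:\gamma(m)\ge0\text{ almost surely}\}.$$

Every vector of feature counts in the interior of $\Gamma$ is reliable, and none outside $\Gamma$ is.

## V. Examples

### A. The Synthetic Model of Renna et al.

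The zero-mean model in [1, Sections V-A and V-B] has $r_1=7$, $r_2=6$, $r=9$, $m_2=4$ and $n_1=20$. Hence $a(V_i)=4$ and $t(V_i)=5$. The pairwise ranks in [1, Table I] give $a(W_{ij})=4$ and $t(W_{ij})\ge8$ for $i\neq j$. So (3) holds, and the threshold is exactly 6, as observed numerically in [1]. Theorem 2 adds that the MMSE has order $\sigma$ at $m_1=6$ and order $\sigma^2$ for $7\le m_1<20$.

### B. All Five Orders Occur

Take $L=1$ and two zero-mean components in $\mathbb R^6$ with $V_1\cap V_2=\{0\}$.

| $(\dim V_1,\dim V_2)$ | $m_1$ | Order of the MMSE |
|---|---|---|
| $(2,2)$ | 2 | $1$ |
| $(2,3)$ | 3 | $\sigma\sqrt{\log(1/\sigma)}$ |
| $(2,2)$ | 3 | $\sigma$ |
| $(2,3)$ | 4 | $\sigma^2\log(1/\sigma)$ |
| $(2,3)$ | 5 | $\sigma^2$ |

The first two rows have $m_1=t^*$, so both cases of Corollary 1 occur.

### C. Two Side Signals

Let $\bar x_2,\bar x_3$ be independent standard Gaussians on the same $r$-dimensional subspace, and let $\bar x_1=\bar x_2+\bar x_3$. For $m_2,m_3\le r$, Corollary 1 gives $m_1^*=\min\{r,\,2r-m_2-m_3\}$. Either side signal alone saves nothing, while the two together can save every feature.

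### D. Dimensions Cannot Replace Ranks

Let $\omega_1,\omega_2,\dots$ be independent and uniform on $\{0,1\}^{16}$, and put

$$\bar x_1=\sum_s4^{-s}\omega_s,\qquad\bar x_2=\sum_s16^{-s}\omega_s.$$

If two digit sequences first differ at position $s$, the corresponding values of $\bar x_1$ and $\bar x_2$ are at distances comparable to $4^{-s}$ and $16^{-s}$. Hence

$$h_{\{1,2\}}(k)=\max\{8k_1,4k_2\}+O(1),\qquad h_{\{1\}}=0.$$

By Theorem 4, a pair with $m_1\ge1$ is reliable if $m_1+2m_2>8$ and unreliable if $m_1+2m_2<8$. Each side feature is worth two features of the signal of interest.

The laws of $\bar x_1$, $\bar x_2$ and $\bar x$ have dimensions $8$, $4$ and $8$. With these in place of the ranks, the weak form of (1) would require $m_1\ge5$ when $m_2=3$. In fact $m_1=3$ suffices.

## VI. Conclusions

For Gaussian mixtures with any number of side signals, one rank function determines the exact thresholds and the orders of both true errors. For arbitrary distributions, the reconstruction threshold is determined to within one feature, and the reliable region is determined up to its boundary by the information at unequal resolutions.

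Some questions remain open.

- Theorems 1 and 2 give orders of magnitude, but not the leading constants.
- For non-Gaussian distributions with flat parts, Theorem 3 leaves one feature undecided. Condition (4) alone cannot decide it. The uniform laws on a segment and on a circle in the plane satisfy (4) for the same $m_1$, but one feature suffices only for the segment [14, Example 3.5].
- Designed kernels, studied for one side signal in [6], are not covered.

## Appendix A: Proof of Lemma 1

Rado's theorem, in its defect form [18], [19], states the following. If $E_1,\dots,E_M$ are subspaces of a finite-dimensional vector space, then the largest dimension of the span of a selection $v_s\in E_s$ is

$$\min_{J\subseteq[M]}\Big\{\dim\sum_{s\in J}E_s+M-|J|\Big\}.$$

Apply this in the dual of $V$. A row of $\Phi_l$ ranges over the space of functionals on $V$ that factor through $\pi_l$. The sum of these spaces over $l\in S$ has dimension $\dim\pi_SV$. If $J$ contains one row of a block, adding the other rows of that block does not increase the expression. So the largest possible rank of $\Phi$ on $V$ is $\rho(V)$. Some minor of that size is a nonzero polynomial in the entries of the $\Phi_l$, so this rank is attained almost surely.

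Taking $m_1=n_1$ in (2), the map $(\pi_1,\Phi_2\pi_2,\dots,\Phi_L\pi_L)$ has rank $a(V)+t(V)$ on $V$ almost surely. Its kernel in $V$ is $V\cap\ker\Phi\cap\ker\pi_1$. This equals $V\cap\ker\Phi$ exactly when $\rho(V)=a(V)+t(V)$, that is, when $m_1\ge t(V)$. ∎

## Appendix B: Proof of Theorem 1

The following lemma is used for both Theorem 1 and Theorem 2.

**Lemma 2.** *Let $f,f'$ be the densities of $\mathcal N(b,R+\sigma^2I)$ and $\mathcal N(b',R'+\sigma^2I)$ on $\mathbb R^M$. Let $A=b+\operatorname{Im}R$ and $A'=b'+\operatorname{Im}R'$ have dimensions $r\le r'$. Put*

$$e=\operatorname{rank}(R+R')-r,\qquad\Lambda=\sigma^{r-r'},\qquad\psi=\sigma^e(1+\log\Lambda)^{e/2}.$$

*For a fixed affine map $g$, let $I(g)=\int\min\{f,f'\}\,|g|^2\,dy$.*

1. *If $g$ is nonzero at some point of $A\cap A'$, then $I(g)\asymp\psi$.*
2. *Otherwise, $I(g)=O(\sigma^2)$.*
3. *If $\delta=\operatorname{dist}(A,A')>0$, then $\sigma^2\log I(1)\to-\delta^2/8$.*

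*Proof.* Let $\sigma\le1$, and let $P_A$ be the orthogonal projection onto $A$. Then

$$
f(y)=(2\pi\sigma^2)^{(r-M)/2}\exp\Big(-\frac{\operatorname{dist}(y,A)^2}{2\sigma^2}\Big)\,\varphi_\sigma(P_Ay). \tag{5}
$$

Here $\varphi_\sigma$ is a Gaussian density on $A$ whose covariance stays between two fixed positive definite matrices. The same holds for $f'$.

*Disjoint spaces.* Every point is at distance at least $\delta/2$ from $A$ or from $A'$. Under $f$, the variable $\operatorname{dist}(y,A)^2/\sigma^2$ is chi-squared, and likewise under $f'$. Hence $I(1)\le\exp\big(-(\delta^2/8+o(1))/\sigma^2\big)$.

Now take the ball of radius $\sigma$ about the midpoint of a shortest segment from $A$ to $A'$. On this ball, (5) gives $f,f'\ge c\exp\big(-(\delta/2+\sigma)^2/(2\sigma^2)\big)$. This proves part 3. Part 2 follows in this case from $I(g)^2\le I(1)\int f|g|^4$.

*Intersecting spaces.* Translate so that $0\in Z=A\cap A'$, and let $d=\dim Z$. Then $e=r'-d$. Write

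$$y=u+\sigma(\alpha+\beta),\qquad u\in Z,\quad\alpha\in A'\cap Z^\perp\cong\mathbb R^e,\quad\beta\in(A')^\perp.$$

Then $dy=\sigma^{M-d}\,du\,d\alpha\,d\beta$ and $\operatorname{dist}(y,A')=\sigma|\beta|$. Also $\operatorname{dist}(y,A)=\sigma D$, where $D=\operatorname{dist}(\alpha+\beta,A)$. The quadratic form $D^2+|\beta|^2$ is positive definite on $Z^\perp$. Therefore

$$
c|\alpha|^2\le D^2+|\beta|^2,\qquad D^2\le|\alpha|^2+|\beta|^2. \tag{6}
$$

Both $|P_Ay|$ and $|P_{A'}y|$ are at least $|u|$, so (5) gives

$$\min\{f,f'\}\le C\sigma^{r'-M}\exp(-c|u|^2)\,\min\{\Lambda\exp(-D^2/2),\ \exp(-|\beta|^2/2)\}.$$

The last minimum is at most $\exp(-|\beta|^2/2)$. Since $\Lambda\ge1$, (6) shows that it is also at most $\min\{1,\Lambda\exp(-c|\alpha|^2)\}$. Bound it by the geometric mean of these two quantities, and split the $\alpha$-integral at $|\alpha|^2=(2/c)\log\Lambda$. For $s=0,1$ we obtain

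$$
\int\min\{f,f'\}\,(1+|u|^2)\,(1+|\alpha|^2+|\beta|^2)^s\,dy\le C\psi\,(1+\log\Lambda)^s. \tag{7}
$$

We have $|g(y)|^2\le C(1+|u|^2+\sigma^2|\alpha+\beta|^2)$ and $\sigma^2\log\Lambda\to0$. So (7) gives $I(g)=O(\psi)$.

If $g$ vanishes on $Z$, then $|g(y)|\le C\sigma|\alpha+\beta|$, and (7) gives $I(g)\le C\sigma^2\psi(1+\log\Lambda)$. For $e\ge1$ this is $o(\sigma^2)$. For $e=0$ we have $r'=d\le r$, so $\Lambda=1$ and the bound is $O(\sigma^2)$. This proves part 2.

For the lower bound in part 1, choose a bounded ball in $Z$ that has a neighbourhood on which $|g|\ge c$. Restrict the integral to $u$ in this ball, $|\beta|\le1$ and $|\alpha|^2\le1+\log\Lambda$. For small $\sigma$, the point $y$ stays bounded and lies in that neighbourhood. By (6), $\Lambda\exp(-D^2/2)\ge c$ there, so (5) gives $f,f'\ge c\sigma^{r'-M}$. The region has volume at least $c\sigma^{M-d}(1+\log\Lambda)^{e/2}$. Hence $I(g)\ge c\psi$. ∎

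We now prove Theorem 1. Fix $\Phi$ such that Lemma 1 holds for all $V_i,U_{ij},W_{ij}$. In component $i$, the vector $y$ has the density $f_i$ of $\mathcal N(\Phi\mu_i,R_i+\sigma^2I)$, where $R_i=\Phi\Sigma_i\Phi^T$. For the pair $f_i,f_j$, the quantity $\psi$ of Lemma 2 satisfies $\psi\asymp\psi_{ij}$.

For each label $\kappa$, let $q_\kappa=\sum_{\kappa(i)=\kappa}p_if_i$. Then $P_{\rm err}=\int(\sum_\kappa q_\kappa-\max_\kappa q_\kappa)$. The integrand lies between the maximum and the sum of $\min\{q_\kappa,q_{\kappa'}\}$ over $\kappa\ne\kappa'$. In turn, $\min\{q_\kappa,q_{\kappa'}\}$ lies between the maximum and the sum of $\min\{p_if_i,p_jf_j\}$ over components with those labels. Thus

$$P_{\rm err}\asymp\sum_{\kappa(i)\ne\kappa(j)}\int\min\{f_i,f_j\}.$$

Parts 1 and 3 of Lemma 2, with $g=1$, complete the proof. ∎

## Appendix C: Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Keep the notation of Appendix B. The part of $w_1$ in $\ker\Phi_1$ is independent of $(\bar x,y)$. Hence

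$$
\mathrm{MMSE}(\sigma)\ge(n_1-m_1)\sigma^2. \tag{8}
$$

Suppose first that $m_1<t(V_i)$ for some $i$. Reveal $w$ and the component to the decoder. In component $i$, the posterior of $\bar x$ is then Gaussian, with a fixed covariance whose image is $V_i\cap\ker\Phi$. By Lemma 1, $\bar x_1$ has positive posterior variance. So $\mathrm{MMSE}\asymp1$. This is the claim, because $(i,i)$ conflicts.

Assume from now on that $m_1\ge t(V_i)$ for all $i$. The conditional mean of $x_1$ in component $i$ is

$$g_i^\sigma(y)=\pi_1\big[\mu_i+(\Sigma_i+\sigma^2I)\Phi^T(R_i+\sigma^2I)^{-1}(y-\Phi\mu_i)\big].$$

Let $P_i$ be the orthogonal projection onto $\operatorname{Im}R_i$. Since $\Sigma_i\Phi^T=\Sigma_i\Phi^TP_i$, we have

$$(\Sigma_i+\sigma^2I)\Phi^T(R_i+\sigma^2I)^{-1}=\Sigma_i\Phi^TR_i^\dagger+\Phi^T(I-P_i)+O(\sigma^2).$$

So there is a fixed affine map $g_i$ with

$$
|g_i^\sigma(y)-g_i(y)|\le C\sigma^2(1+|y|). \tag{9}
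$$

For $v\in\mu_i+V_i$, the point $\mu_i+\Sigma_i\Phi^TR_i^\dagger\Phi(v-\mu_i)$ lies in $\mu_i+V_i$ and has the same image under $\Phi$ as $v$. Lemma 1 therefore gives

$$
g_i(\Phi v)=\pi_1v\qquad\text{for all }v\in\mu_i+V_i. \tag{10}
$$

By orthogonality,

$$
\mathrm{MMSE}=\sum_ip_i\,\mathbb E\big[|x_1-g_i^\sigma(y)|^2\,\big|\,i\big]+\int\min_\xi\sum_ip_if_i\,|g_i^\sigma-\xi|^2\,dy.
$$

By (10), in component $i$ the error $x_1-g_i(y)$ is $\sigma$ times a fixed linear function of $w$. Since $g_i^\sigma$ is optimal in that component, the first sum is $O(\sigma^2)$.

The integrand of the second term is comparable to $\sum_{i\ne j}\min\{f_i,f_j\}\,|g_i^\sigma-g_j^\sigma|^2$. For the lower bound, keep two terms and use $|g-\xi|^2+|g'-\xi|^2\ge\frac12|g-g'|^2$. For the upper bound, take $\xi=g_j^\sigma(y)$ with $j$ maximizing $f_j(y)$.

By (9), replacing each $g_i^\sigma$ by $g_i$ costs only a constant factor and an additive $O(\sigma^4)$. Together with (8), this gives

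$$
\mathrm{MMSE}\asymp\sigma^2+\sum_{i\neq j}\int\min\{f_i,f_j\}\,|g_i-g_j|^2\,dy. \tag{11}
$$

It remains to decide when $g_i-g_j$ vanishes on $A_i\cap A_j$ for an overlapping pair. By (10), this happens exactly when $\pi_1$ vanishes on the nonempty set

$$N=(\mu_i-\mu_j+U_{ij})\cap\ker\Phi.$$

The set $N$ spans $W_{ij}\cap\ker\Phi$. Indeed, fix $v_0\in N$. Every element of $W_{ij}\cap\ker\Phi$ differs from a multiple of $v_0$ by an element of $U_{ij}\cap\ker\Phi=N-v_0$.

By Lemma 1, $g_i-g_j$ is therefore nonzero somewhere on $A_i\cap A_j$ exactly when $(i,j)$ conflicts. Applying parts 1 and 2 of Lemma 2 to (11) completes the proof. ∎

*Proof of Corollary 1.* The case $m_1=n_1$ is immediate, since $t(W_{ij})\le n_1$ implies $m_1^*\le n_1$. Otherwise, by Theorem 2, the MMSE fails to vanish exactly when some conflicting pair has $e_{ij}=0$. This means

$$t(W_{ij})>m_1\qquad\text{and}\qquad\rho(W_{ij})=\rho(V_i)=\rho(V_j).$$

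If $m_1<t^*$, some pair $(i,i)$ has these properties.

If $m_1\ge t^*$ and $t(W_{ij})>m_1$, then (2) gives $\rho(W_{ij})=a(W_{ij})+m_1$ and $\rho(V_i)=a(V_i)+t(V_i)$. We have $a(V_i)\le a(W_{ij})$ and $t(V_i)\le t^*\le m_1$, and the same holds for $j$. So the three ranks agree exactly when $m_1=t^*$ and (3) holds. ∎

## Appendix D: Proof of Theorem 3

We start with three observations, which are also used in Appendices E and F.

*Reliability.* Take a regular conditional law of $\bar x$ given $(\Phi,\Phi\bar x)$. For almost every fixed $\Phi$, it is a conditional law of $\bar x$ given $\Phi\bar x$. So $m$ is reliable if and only if its first marginal is almost surely a point mass. In that case $\bar x_1=g(\Phi,\Phi\bar x)$ almost surely, for a jointly Borel function $g$.

*Densities.* Let $\lambda,\lambda'$ be Radon measures on $\mathbb R^d$. By the differentiation theorem [20, Theorem 2.12], the ratio $\lambda'(B(y,r))/\lambda(B(y,r))$ has a finite limit as $r\to0$ for $\lambda$-almost every $y$. The limit is zero $\lambda$-almost everywhere if $\lambda$ and $\lambda'$ are mutually singular. Put

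$$\Theta(\lambda,y)=\liminf_{s\to\infty,\ s\in\mathbb N}\ 2^{sd}\,\lambda(B(y,2^{-s})).$$

Taking $\lambda'$ to be Lebesgue measure shows that $\Theta(\lambda,\cdot)>0$ holds $\lambda$-almost everywhere. If $\lambda$ is singular, then $\Theta(\lambda,\cdot)=\infty$ holds $\lambda$-almost everywhere.

*Averaging over the kernel.* Fix $S\ni1$. For a point $x$ and a Borel set $O\subseteq\prod_{l\in S}\mathbb R^{n_l}$, write $\nu=\nu_S^{x_{S^c}}$ and

$$\theta(O;\Phi,x)=\Theta\big((\Phi_S)_*(\nu|_O),\ \Phi_Sx_S\big).$$

This is a Borel function of $(\Phi,x)$. It depends on $x$ only through $x_{S^c}$ and $\Phi_Sx_S$.

For fixed $v$, the vector $\Phi_Sv$ has independent Gaussian entries, $m_l$ of them with variance $|v_l|^2$. Hence $\mathbb P(|\Phi_Sv|\le r)\le Cr^{m(S)}\prod_{l\in S}|v_l|^{-m_l}$. By Fatou's lemma and Fubini's theorem, for every fixed $x$,

$$
\mathbb E_\Phi\,\theta(O;\Phi,x)\le C\int_O\prod_{l\in S}|u_l-x_l|^{-m_l}\,\nu(du). \tag{12}
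$$

*Proof of part 1.* Given $(\Phi,\Phi\bar x)$, draw $\bar x'$ from the conditional law of $\bar x$, independently of $\bar x$. Then $(\Phi,\bar x')$ has the same law as $(\Phi,\bar x)$, and $\Phi\bar x'=\Phi\bar x$ almost surely. It suffices to prove that $\bar x'_1=\bar x_1$ almost surely.

Suppose not. Split the event $\{\bar x_1'\neq\bar x_1\}$ according to the set of signals that differ, and separate the differing signals by balls with rational data. There are countably many possibilities. So there exist $S\ni1$, a product of balls $O=\prod_{l\in S}O_l$ and $\delta>0$ for which the event

$$
\mathcal E=\big\{\bar x'_{S^c}=\bar x_{S^c},\quad\bar x'_S\in O,\quad\operatorname{dist}(\bar x_l,O_l)\ge\delta\text{ for all }l\in S\big\}
$$

has positive probability.

By (4), the measure $(\Phi_S)_*(\nu|_O)$ is almost surely singular. Hence $\theta(O;\Phi,\bar x)=\infty$ almost surely on $\{\bar x_S\in O\}$. The same holds for $\bar x'$, by equality of laws. So $\theta(O;\Phi,\bar x')=\infty$ almost surely on $\mathcal E$.

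On the other hand, if $\operatorname{dist}(x_l,O_l)\ge\delta$ for all $l\in S$, then the right side of (12) is at most $C\delta^{-m(S)}$. Since $\bar x$ is independent of $\Phi$, we get $\theta(O;\Phi,\bar x)<\infty$ almost surely on $\mathcal E$.

But on $\mathcal E$ we have $\bar x'_{S^c}=\bar x_{S^c}$ and $\Phi_S\bar x'_S=\Phi_S\bar x_S$, so the two values of $\theta$ are equal. This is a contradiction.

*Proof of part 2.* Let $\bar x_1=g(\Phi,\Phi\bar x)$ almost surely, and let $\phi^T$ be the additional row of $\Phi_1$. Fix $S\ni1$, and condition on $\Phi$, $\phi$ and $\bar x_{S^c}$. The new feature $\phi^T\bar x_1$ is then almost surely a Borel function of $\Phi_S\bar x_S$. So $(\Phi_S\bar x_S,\phi^T\bar x_1)$ lies on a Borel graph in $\mathbb R^{m(S)+1}$. Such a graph is Lebesgue-null by Fubini's theorem. ∎

## Appendix E: Proofs of Corollaries 2 and 3

*Proof of Corollary 2.* Fix a component $G=G_i$. By analyticity, the ranks $r_J$ of $D(\pi_JG)$, for $J\subseteq[L]$, are constant outside a relatively closed null set. Put $F(J)=r_J+m(J^c)$.

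Fix $S\ni1$, and apply Lemma 1 with invertible kernels in the blocks outside $S$. Adding these blocks to a set $J$ cannot increase the expression being minimized. By Fubini's theorem, for almost every $\Phi$, the Jacobian of $(\pi_{S^c}G,\Phi_S\pi_SG)$ has rank

$$F^*=\min_{J\supseteq S^c}F(J)$$

almost everywhere. By analyticity, the exceptional set is again relatively closed and null.

By the constant rank theorem, the rest of the domain is covered by countably many charts $(\xi,\zeta)$ in which $\pi_{S^c}G$ is an injective immersion of $\xi\in\mathbb R^{r_{S^c}}$ alone. Partition it into Borel pieces, each contained in one chart. Given the piece and $\xi$, the variable $\zeta$ has a density. The map $\zeta\mapsto\Phi_S\pi_SG$ has constant rank $F^*-r_{S^c}$.

If this rank equals $m(S)$, the image law is absolutely continuous. If it is smaller, the image is a null set. The measure in (4) is a countable mixture of these image laws. Hence (4) holds if and only if, in every component,

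$$
\text{for every }J_0\not\ni1\text{ there is }J\supseteq J_0\text{ with }F(J)<F(J_0). \tag{13}
$$

Condition (13) implies that every minimizer of $F$ contains 1. Conversely, assume that every minimizer contains 1. Let $J^*$ be a minimizer and let $J_0\not\ni1$. Then $F(J_0\cap J^*)>F(J^*)$. Since $F$ is submodular,

$$F(J_0\cup J^*)\le F(J_0)+F(J^*)-F(J_0\cap J^*)<F(J_0),$$

which is (13).

Finally, by the definitions of $a$ and $t$, every minimizer contains 1 exactly when $m_1>t_i$. The remaining claims follow from Theorem 3. ∎

*Proof of Corollary 3.* We use the following case of [16, Corollary 1.3], in which the projections range over the whole Grassmannian. Let $0<d<n$, and let $\eta$ be a finite Borel measure on $\mathbb R^n$ that is singular with respect to $d$-dimensional measure on every affine $d$-plane. If almost every orthogonal projection of rank $d$ is injective on a set of full $\eta$-measure, then almost every such projection of $\eta$ is singular.

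By Theorem 3, only necessity needs proof. Let $m$ be reliable and fix $S\ni1$. Let $\eta$ be the conditional law of $\bar x_1$ given $\Phi_2,\dots,\Phi_L$, the signals $\bar x_{S^c}$, and the features $\Phi_l\bar x_l$ for $l\in S\setminus\{1\}$.

These data determine all side features, and $\Phi_1$ is independent of these data and $\bar x$ jointly. By Fubini's theorem, almost surely, almost every $\Phi_1$ is injective on a set of full $\eta$-measure. Also, $\eta$ is almost surely carried by the Borel set in the hypothesis. So $(\Phi_1)_*\eta$ is almost surely singular.

Thus, under the measure in (4), the conditional laws of the first block given the other blocks are singular. A nonzero absolutely continuous part of that measure would, by Fubini's theorem, give these conditional laws a nonzero absolutely continuous part with positive probability. Hence (4) holds. ∎

## Appendix F: Proof of Theorem 4

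*Part 1.* Fix $S\ni1$, a kernel $\Phi$, and a value $z$ such that $\gamma_S(m)>0$ holds almost everywhere for $\nu=\nu_S^z$. For $\varepsilon>0$, put

$$E_k=\{u:\ \nu(B_k(u))\ge2^{-m\cdot k+\varepsilon|k|_1}\}.$$

A maximal family of disjoint boxes $B_k(u)$ with $u\in E_k$ has at most $2^{m\cdot k-\varepsilon|k|_1}$ members. The same boxes with doubled radii cover $E_k$.

Because $\Phi_S$ is block diagonal, the image of each doubled box has Lebesgue measure at most $C2^{-m\cdot k}$. So $\Phi_SE_k$ lies in a Borel set $N_k$ of measure at most $C2^{-\varepsilon|k|_1}$. These bounds are summable over $k\in\mathbb N_0^S$. By the Borel–Cantelli lemma, the set of points lying in infinitely many $N_k$ is null.

Every point with $\gamma_S(m)>\varepsilon$ lies in infinitely many $E_k$. Taking the union over rational $\varepsilon>0$ shows that $(\Phi_S)_*\nu$ is singular. So (4) holds, and Theorem 3 applies.

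*Part 2.* Choose $S\ni1$ such that $\gamma_S(m)<0$ with positive probability. Fix a countable Borel partition of $\prod_{l\in S}\mathbb R^{n_l}$ into cells of diameter at most 1, and let $Q(x)$ be the cell containing $x_S$. For each $s\in\mathbb N$, refine this partition by a countable Borel partition of the first block into sets of diameter at most $2^{-s}$. Let $Q_s(x)\subseteq Q(x)$ be the refined cell containing $x_S$.

Fix $x$ with $\gamma_S(m)<0$, and let $\nu=\nu_S^{x_{S^c}}$. The terms $2^{m\cdot k}\nu(B_k(x_S))$ decay exponentially in $|k|_1$, so they are summable.

For each $l\in S$, the set $\{u\in Q(x):u_l=x_l\}$ lies in $B_k(x_S)$ whenever $k$ is supported on $l$. It is therefore $\nu$-null. For any other $u\in Q_s(x)$, choose $k$ with $2^{-k_l-1}<|u_l-x_l|\le2^{-k_l}$ for all $l\in S$. Then $u\in B_k(x_S)$ and $k_1\ge s$. So (12) gives

$$
\mathbb E_\Phi\,\theta(Q_s(x);\Phi,x)\le C\sum_{k:\,k_1\ge s}2^{m\cdot k}\,\nu(B_k(x_S))\longrightarrow0\qquad(s\to\infty).
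$$

By Fatou's lemma and Fubini's theorem, for almost every $\Phi$,

$$
\liminf_{s\to\infty}\theta(Q_s(\bar x);\Phi,\bar x)=0\quad\text{with positive probability}. \tag{14}
$$

Fix such a $\Phi$, and suppose that $\bar x_1$ is almost surely a Borel function of $\Phi\bar x$. Then, for almost every $z$, the block $u_1$ is $\nu_S^z$-almost everywhere a Borel function of $\Phi_Su$. For every refined cell $Q_s\subseteq Q$, the measures

$$(\Phi_S)_*(\nu_S^z|_{Q_s})\qquad\text{and}\qquad(\Phi_S)_*(\nu_S^z|_{Q\setminus Q_s})$$

are therefore mutually singular. By the differentiation theorem in Appendix D, almost surely,

$$\theta(Q_s(\bar x);\Phi,\bar x)=\theta(Q(\bar x);\Phi,\bar x)>0\qquad\text{for all }s.$$

This contradicts (14). ∎
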